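\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{standingassumption}{Standing assumptions}
\def\d{{\mathrm d}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\T{{\mathbb T}}
\def\HH{{\mathcal H}}
\def\MM{{\mathcal M}}
\def\GG{{\mathcal G}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}

\title[Long-time behavior on regular trees]{Long-time behavior of interacting diffusions on regular trees: Markov limits and marginal stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

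\begin{document}

\begin{abstract}
We study the long-time behavior of gradient systems of stochastic differential equations on the $m$-regular tree, started from i.i.d.\ positions, with no convexity or smallness assumption. We prove that every limit point is a Gibbs measure of one of two kinds. Either it is an extremal homogeneous Markov field, and so is described by the stationary local equation of Lacker and Zhang, or it is marginally stable: almost all of its pure states have infinite susceptibility and no spectral gap. It follows that the stationary local equation describes the long-time behavior up to a threshold of Kesten--Stigum type, well beyond the uniqueness regime. This threshold is sharp. Above it, there are smooth systems which approach no homogeneous Markov field from any i.i.d.\ initial law. The main ingredient is a rigidity theorem for Gibbs measures which are limits of factors of i.i.d.
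\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask which equilibria are reached, as $t\to\infty$, by the system of stochastic differential equations (SDEs)
\begin{equation}\label{SDE}
\d X^v_t=-\bigg(U'(X^v_t)+\sum_{u\sim v}K'(X^v_t-X^u_t)\bigg)\d t+\sqrt2\,\d W^v_t,\qquad v\in\T_m,
\end{equation}
when the initial positions are i.i.d. Here $\T_m$ is the infinite $m$-regular tree, $u\sim v$ denotes adjacency, and the $W^v$ are independent Brownian motions. We write $\bm X_t=(X^v_t)_{v\in\T_m}$.

The system \eqref{SDE} is the local limit of the same dynamics on large random $m$-regular graphs \cite{LRW2,ORS}. Lacker, Ramanan and Wu \cite{LRW1} showed that a vertex and its neighbors evolve according to an autonomous, path-dependent \emph{local equation}, which takes the place of the McKean--Vlasov equation on sparse graphs. Lacker and Zhang \cite{LZ} found a much simpler \emph{stationary local equation}, which characterizes those invariant measures of \eqref{SDE} that are homogeneous Markov random fields. They proposed connecting the two through the limit $t\to\infty$ \cite[Section 1.5.1]{LZ}. Hu and Ramanan \cite{HR1} proved convergence to these equilibria for a Markovian modification of the dynamic equation. They showed that the true and modified equations have the same long-time behavior for Gaussian systems on the line \cite{HR2}, and they expected this to hold more generally.

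The obstacle is that a tree is nonamenable. Outside of the uniqueness regime it can carry a vast number of Gibbs measures which are not homogeneous Markov fields, and each is an equilibrium of \eqref{SDE}. Dissipation of free energy cannot tell them apart. We show that the dynamics avoids all of these additional equilibria except for marginally stable ones. This gives a positive answer to the question of Lacker and Zhang up to a sharp threshold, beyond which the answer can be negative.

\subsection{Main results}

The following are in force throughout.

\begin{standingassumption}
We are given an integer $m\ge3$. The function $U$ is $C^2$, $U''$ is bounded, and $xU'(x)\ge cx^2-C$ for some $c,C>0$. The function $K$ is even and $C^3$, and $K',K'',K'''$ are bounded. The variables $X^v_0$ are i.i.d., square-integrable, and independent of the Brownian motions.
\end{standingassumption}

A law on $\R^{\T_m}$ is \emph{homogeneous} if it is invariant under all automorphisms of $\T_m$. Following \cite{LZ}, we call an invariant law of \eqref{SDE} \emph{stationary homogeneous Markov (SHM)} if it is a homogeneous tree-indexed Markov chain. Under our assumptions, \cite[Theorems 1.4--1.6]{LZ} identify the SHM laws with the solutions $F$, up to additive constants, of
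\begin{equation}\label{fixedpoint}
F(x)=\mathrm{const}-\log\int_\R e^{-U(y)-K(x-y)-(m-1)F(y)}\,\d y .
\end{equation}
The corresponding law of two adjacent coordinates has density
\begin{equation}\label{edge}
\rho_F(x,y)\propto\exp\big(-U(x)-U(y)-K(x-y)-(m-1)F(x)-(m-1)F(y)\big),
\end{equation}
and these densities are exactly the stationary symmetric laws of the local equation of \cite{LZ}.

Let $\lambda(\d x)\propto e^{-U(x)}\d x$ be a probability measure. A \emph{Gibbs measure} is a law on $\R^{\T_m}$ under which, for each finite $\Lambda$, the conditional law of $\bm x_\Lambda$ given the other coordinates has $\lambda^{\otimes\Lambda}$-density proportional to $\exp(-\sum K(x_u-x_v))$, the sum being over edges meeting $\Lambda$. Its \emph{pure states} are its conditional laws given the tail $\sigma$-field. It is \emph{extremal} if this $\sigma$-field is trivial.

\begin{definition}\label{def:marginal}
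The \emph{susceptibility} $\chi(\mu)\in[0,\infty]$ of a law $\mu$ on $\R^{\T_m}$ is the smallest constant such that
\[
\Var_\mu\Big(\sum_v\varphi_v(x_v)\Big)\le\chi(\mu)\sum_v\Var_\mu\big(\varphi_v(x_v)\big)
\]
for all finite families of square-integrable functions $\varphi_v$. We say that $\mu$ has a \emph{spectral gap} if, for some $C<\infty$, we have $\Var_\mu(f)\le C\int|\nabla f|^2\,\d\mu$ for all cylindrical $f$ of class $C^1_b$. A Gibbs measure is \emph{marginal} if almost all of its pure states have infinite susceptibility.
\end{definition}

Almost no pure state of a marginal Gibbs measure has a spectral gap; see Lemma \ref{le:chi}. Thus marginality means slow relaxation \emph{within} pure states, which is a different matter from the coexistence of several of them.

\begin{definition}
An SHM law is \emph{nondegenerate} if $1/(m-1)$ is not an eigenvalue of its one-step transition operator on bounded functions. We call $U$ \emph{regular} (for the given $m$ and $K$) if every SHM law is nondegenerate.
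\end{definition}

Let $\Omega$ be the set of weak limit points of the law of $\bm X_t$ as $t\to\infty$. Our first theorem holds at every interaction strength.

\begin{theorem}\label{th:main}
The set $\Omega$ is nonempty, compact and connected, and it consists of homogeneous Gibbs measures. Moreover:
\begin{enumerate}[(i)]
\item Every $\nu\in\Omega$ is either an extremal SHM law or marginal.
\item If $U$ is regular, then either $\bm X_t$ converges in law to an extremal SHM law, or every $\nu\in\Omega$ is marginal.
\end{enumerate}
\end{theorem}

Regularity is a generic property.

\begin{proposition}\label{pr:generic}
The potential $U+V$ is regular for all $V$ in an open dense subset of $C^2_b(\R)$.
\end{proposition}

The dichotomy in Theorem \ref{th:main} comes from a static result. A random field indexed by the vertices or directed edges of $\T_m$ is a \emph{factor of i.i.d.}\ if it is an automorphism-equivariant measurable function of i.i.d.\ vertex labels. We call a random field, or its law, a \emph{limit of factors} if it is a limit in law of factors of i.i.d.

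\begin{theorem}\label{th:rigidity}
Let $\nu$ be a Gibbs measure which is a limit of factors and is not marginal. Then $\nu$ is an extremal SHM law. If it is also nondegenerate, then it is isolated among the Gibbs measures which are limits of factors.
\end{theorem}

Here is the idea of the proof. A pure state is encoded by a solution of the belief propagation equations. If $\nu$ is not extremal, then by resampling a suitable fraction of the i.i.d.\ labels we can couple two of its pure states at any small positive mean-square distance. Their difference might be concentrated on a sparse set, or it might be small and spread out. In the first case, the sparse set is close to a union of finite trees, and an entropy estimate shows that such trees have too little boundary to sustain the difference. In the second case, the difference nearly solves the linearized equations. It is centered given the labels which were not resampled, and this makes the linearized operator act on it as it does on $\ell^2(\T_m)$. There, finite susceptibility rules out approximate solutions.

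\subsection{The Kesten--Stigum threshold}

Consider all pairs $(X,Y)$ with a density proportional to
\begin{equation}\label{tiltededge}
\exp\big(-U(x)-U(y)-K(x-y)+f(x)+g(y)\big),
\end{equation}
where $f$ and $g$ are Lipschitz with constant $(m-1)\|K'\|_\infty$. Let $\vartheta$ be the supremum of the correlation of $\varphi(X)$ and $\psi(Y)$ over all such pairs and all $\varphi,\psi$. Write $\osc K=\sup K-\inf K$.

\begin{theorem}\label{th:KS}
Suppose $(m-1)\vartheta^2<1$. This holds for every $U$ if
\begin{equation}\label{KS}
(m-1)\tanh^2\big(\tfrac12\osc K\big)<1 .
\end{equation}
Then $\Omega$ consists of extremal SHM laws. In particular, for $u\sim v$, the law of $(X^u_t,X^v_t)$ converges to the set of stationary symmetric laws of the local equation. If $U$ is regular, then $\bm X_t$ converges in law.
\end{theorem}

The square is the point of this theorem. The usual contraction argument gives uniqueness of the Gibbs measure when $(m-1)\tanh(\frac12\osc K)<1$, which allows interactions of order $1/m$. Condition \eqref{KS} allows interactions of order $1/\sqrt m$ and puts no restriction on the number of phases.

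\subsection{Examples}

\subsubsection{A system with no Markov limit}

The threshold in Theorem \ref{th:KS} cannot be improved. For $\beta,s>0$, let
\begin{equation}\label{example}
K(x)=\beta\cos x,\qquad U(x)=-\log\big(e^{-x^2/2s^2}+e^{-(x-\pi)^2/2s^2}\big).
\end{equation}
These satisfy the standing assumptions, and $\frac12\osc K=\beta$.

\begin{theorem}\label{th:sharp}
Suppose $(m-1)\tanh^2\beta>1$. For all sufficiently small $s$, the following holds for \eqref{example} and every initial law as in the standing assumptions. No element of $\Omega$ is an SHM law or a mixture of SHM laws, and every element of $\Omega$ is marginal. If moreover $\tanh\beta>2\sqrt{m-1}/m$, then for $u\sim v$ no limit point of the law of $(X^u_t,X^v_t)$ is a stationary symmetric law of the local equation.
\end{theorem}

The stationary laws of the Markovian equation of \cite{HR1} correspond to solutions of \eqref{fixedpoint}. Theorem \ref{th:sharp} therefore shows that they do not, in general, describe the long-time behavior of the true local equation.

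\subsubsection{Discrete spins}

The proof of Theorem \ref{th:rigidity} uses only that $\lambda$ has all exponential moments and that the interaction is a symmetric Lipschitz function of two spins. It therefore covers every finite spin space with a positive symmetric edge weight, with homogeneous Gibbs Markov chains in the role of SHM laws. For Glauber dynamics from an i.i.d.\ start, the configuration at each time is a factor of i.i.d., and the limit points are Gibbs by Shriver's theorem \cite{Shr}. Hence Theorem \ref{th:main}(i) holds for these dynamics as well.

For instance, start the zero-field Ising model at inverse temperature $\beta$ from unbiased i.i.d.\ spins. The only homogeneous Gibbs Markov chain invariant under a spin flip is the free measure. So the dynamics converges to the free measure if $(m-1)\tanh^2\beta<1$, by Lemma \ref{le:chi}(ii). If $(m-1)\tanh^2\beta>1$, then the free measure violates \eqref{BSV} below, and every limit point is marginal.

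\subsection{On the marginal case}

That a glassy system relaxes toward marginally stable states is a long-standing principle in physics \cite{CK,MW}. Theorem \ref{th:main} proves one form of it, for the stochastic dynamics at fixed degree and positive temperature. We do not obtain the power laws predicted in that literature, and we do not know whether $\Omega$ is a single point in the marginal case. We also leave open the case of equality in \eqref{KS}, as well as interactions with unbounded $K'$.

\subsection{Related literature}

\subsubsection{Dynamics on trees and sparse graphs}
The use of free energy to show that limit points are Gibbs goes back to Holley \cite{Hol}. Shriver \cite{Shr} adapted it to finite spin systems on trees by passing through finite graphs, and Section \ref{se:gibbs} follows his idea. Convergence to a specific low-temperature phase is known for Ising, Potts and hard-core models from biased or extremal initial conditions; see \cite{CM} for trees and \cite{GSS,LS,PS,GSt} for random regular graphs. These results concern particular models and initial conditions which favor one phase.

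\subsubsection{Factors of i.i.d.}
A Markov chain above the Kesten--Stigum bound is not a factor of i.i.d., by an argument of Sly \cite{Lyo}; see also \cite{BSV}. Theorem \ref{th:sharp} uses the same obstruction. In the other direction, the free Ising measure was shown to be a factor of i.i.d.\ beyond uniqueness in \cite{NSZ}, and up to the Kesten--Stigum bound in the recent preprint \cite{OAI}. These works start from a Markov chain and ask whether it is a factor, whereas Theorem \ref{th:rigidity} derives the Markov property.

\subsubsection{Stable states and local algorithms}
Interpolating between identical and independent copies of a factor of i.i.d.\ is an idea of Gamarnik and Sudan \cite{GS}. The closest result in spirit to ours is that of Huang and Sellke \cite{HS}, who show that low-degree algorithms, and Langevin dynamics for spherical models, fail to find stable local optima of mean-field spin glass Hamiltonians. Our notion of stability concerns infinite-volume Gibbs states instead of critical points of the energy, and our model has no disorder.

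\subsection{Organization of the paper}

Section \ref{se:gibbs} shows that limit points are Gibbs measures and limits of factors. Section \ref{se:pure} collects estimates on pure states. Theorem \ref{th:rigidity} is proved in Section \ref{se:rigidity}. Section \ref{se:longtime} deduces Theorems \ref{th:main} and \ref{th:KS} and proves Proposition \ref{pr:generic}. Section \ref{se:example} treats the example \eqref{example}.

\section{Limit points are Gibbs measures}\label{se:gibbs}

Fix a root $o\in\T_m$, and let $H(\cdot\,|\,\cdot)$ denote relative entropy. Constants $c,C\in(0,\infty)$ may change from line to line. They depend only on $m$, $U$, $K$ and, in this section, the initial law.

\begin{lemma}\label{le:local}
On any $m$-regular graph, \eqref{SDE} has a pathwise unique solution. For each $k$, the variable $X^v_t$ is within $e^{Ct}\sum_{j>k}(Ct)^j/j!$ of an equivariant function of the ball of radius $k$ around $v$, marked with its initial positions and Brownian paths. Moreover, $\E|X^v_t|^2\le C$ and $\E|X^v_{t+s}-X^v_t|^2\le Cs$ for $t\ge0$ and $s\in[0,1]$.
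\end{lemma}

\begin{proof}
Let $X^{0,v}$ solve the equation without interaction. Let $X^{k+1,v}$ solve it with the interaction term evaluated along $(X^{k,u})_u$. Then $X^{k,v}$ depends only on the marked ball of radius $k$. Put $\Delta_k(t)=\sup_v|X^{k+1,v}_t-X^{k,v}_t|$ and $\Delta_{-1}=1$. Since $K'$ is bounded and $U',K'$ are Lipschitz, Gronwall's inequality gives
\[
\Delta_k(t)\le C\int_0^te^{C(t-s)}\Delta_{k-1}(s)\,\d s .
\]
Hence $\Delta_k(t)\le e^{Ct}(Ct)^{k+1}/(k+1)!$, and the iterates converge to a solution. The same estimate bounds the distance from $X^k$ to any solution, which gives uniqueness. It\^o's formula yields $\frac{\d}{\d t}\E|X^v_t|^2\le C-c\,\E|X^v_t|^2$, and the moment bounds follow.
\end{proof}

\begin{proposition}\label{pr:gibbs}
The set $\Omega$ is nonempty, compact and connected. Each of its elements is a Gibbs measure and a limit of factors, and in particular is homogeneous.
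\end{proposition}

\begin{proof}
By Lemma \ref{le:local}, each $\bm X_t$ is a factor of i.i.d., and the laws of $\bm X_t$ form a continuous precompact curve. So only the Gibbs property needs proof.

Let $G$ be an $m$-regular graph on $n$ vertices. Let $\rho_t$ be the law of the solution on $G$ at time $t$, and let $\mu_G\propto\exp(-\sum_vU(x_v)-\sum_{\{u,v\}}K(x_u-x_v))$ be its invariant law. The Hessian of the exponent is bounded in operator norm by $C$. The standard regularization and dissipation estimates for the Fokker--Planck equation \cite[Chapter 11]{AGS} therefore give
\begin{equation}\label{dissipation}
\int_1^\infty\!\!\int\Big|\nabla\log\frac{\d\rho_t}{\d\mu_G}\Big|^2\d\rho_t\,\d t\le H(\rho_1\,|\,\mu_G)\le C\,\mathcal W_2^2(\rho_0,\mu_G)\le Cn,
\end{equation}
where $\mathcal W_2$ is the quadratic Wasserstein distance. The last step holds because the one-site marginals of $\mu_G$ have $\lambda$-density at most $Ce^{C|x|}$, and $\lambda$ has Gaussian tails.

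Let $B\subset\T_m$ be a ball of radius at least one around $o$, and let $\varphi\in C^1_c(\R^B)$. Put $\mathcal V(\bm x)=U(x_o)+\sum_{u\sim o}K(x_o-x_u)$ and
\[
e(t)=\E\big[(\partial_o\varphi-\varphi\,\partial_o\mathcal V)(\bm X_t)\big].
\]
If $G$ has large girth, identify the ball around each $v\in G$ with $B$, and define $e_v(t)$ in the same way from $\rho_t$. Integration by parts and Cauchy--Schwarz give
\[
e_v(t)^2\le\|\varphi\|_\infty^2\int\Big|\partial_v\log\frac{\d\rho_t}{\d\mu_G}\Big|^2\d\rho_t .
\]
As the girth tends to infinity, Lemma \ref{le:local} shows that $e_v(t)\to e(t)$ uniformly in $v$. Averaging over $v$ and using \eqref{dissipation} and Fatou's lemma, we get $\int_1^\infty e(t)^2\,\d t<\infty$. The function $e$ is uniformly continuous by Lemma \ref{le:local}, so $e(t)\to0$.

Thus every $\nu\in\Omega$ satisfies $\int(\partial_o\varphi-\varphi\,\partial_o\mathcal V)\,\d\nu=0$. Replacing $\varphi$ by $\varphi e^{\mathcal V}$ gives $\int\partial_o\varphi\,e^{\mathcal V}\d\nu=0$. So the conditional density of $x_o$ given $\bm x_{B\setminus\{o\}}$ is proportional to $e^{-\mathcal V}$. Since $B$ and $o$ are arbitrary, $\nu$ has the correct one-site conditional laws. For a strictly positive specification this implies that $\nu$ is Gibbs \cite[Theorem 1.33]{Geo}.
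\end{proof}

\section{Pure states and boundary laws}\label{se:pure}

\subsection{Notation and basic estimates}

Let $L=\|K'\|_\infty$ and $a=(m+2)L$. A \emph{tilt} is a probability measure proportional to $e^g\lambda$ with $g$ an $a$-Lipschitz function. Its $\lambda$-density lies between $ce^{-a|x|}$ and $Ce^{a|x|}$. Let $\bar\lambda$ be the tilt with $g(x)=a|x|$. Let $\HH$ be the Hilbert space $L^2(\bar\lambda)$ modulo constants, with $\|\varphi\|^2=\Var_{\bar\lambda}(\varphi)$. The density bounds and Cauchy--Schwarz give a constant $\theta\in(0,1)$ such that, for all tilts $p,q$,
\begin{equation}\label{tilts}
\Var_p(\varphi)\le C\|\varphi\|^2,\qquad\int|\varphi-p(\varphi)|\,\d q\le C\Var_p(\varphi)^{1/2},\qquad d_{\rm TV}(p,q)\le\theta .
\end{equation}
Here $p(\varphi)=\int\varphi\,\d p$ and $d_{\rm TV}(p,q)=\sup_A|p(A)-q(A)|$.

Let $\MM\subset\HH$ be the set of $L$-Lipschitz functions, and let $\GG=(m+1)\MM$. Both sets are convex, and they are compact by Arzel\`a--Ascoli and dominated convergence. For $g\in\GG$, define
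\[
\Phi(g)(x)=\log\int e^{-K(x-y)+g(y)}\lambda(\d y),\qquad P_g(x,\d y)=e^{-\Phi(g)(x)-K(x-y)+g(y)}\lambda(\d y).
\]
Then $\Phi(g)\in\MM$, and each $P_g(x,\cdot)$ is a tilt. By \eqref{tilts}, for every tilt $p$,
\begin{equation}\label{Pbound}
\|P_g\xi\|\le\osc(P_g\xi)\le\min\big\{\theta\osc\xi,\ C\Var_p(\xi)^{1/2}\big\}\le C\|\xi\|.
\end{equation}
The kernel of $P_g$ with respect to $\bar\lambda$ is bounded. So $P_g$ is a compact operator on $\HH$, and by dominated convergence it depends continuously on $g$ in operator norm. The first two derivatives of $s\mapsto\Phi(g+s\xi)(x)$ are the mean and variance of $\xi$ under $P_{g+s\xi}(x,\cdot)$. Hence, for $g,g'\in\GG$,
\begin{align}
\osc\big(\Phi(g')-\Phi(g)\big)&\le\min\big\{\theta\osc(g'-g),\ C\|g'-g\|\big\},\label{first}\\
\|\Phi(g')-\Phi(g)-P_g(g'-g)\|&\le C\|g'-g\|^2.\label{second}
\end{align}

Let $\vec E$ be the set of directed edges. We write $uv$ for the edge from $u$ to its \emph{head} $v$. For $h\in\MM^{\vec E}$, put
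\[
g_v=\sum_{u\sim v}h_{uv},\qquad P_{vu}=P_{g_u-h_{vu}} .
\]
We call $h$ a \emph{boundary law} if it solves the belief propagation equations
\begin{equation}\label{BP}
h_{uv}=\Phi(g_u-h_{vu})\quad\text{in }\HH,\qquad uv\in\vec E.
\end{equation}
This is the logarithmic form of the usual notion; see \cite{Zac} and \cite[Chapter 12]{Geo}. For a finite subtree $\Lambda$, let $\partial\Lambda$ be the set of edges $uv$ with $u\notin\Lambda$ and $v\in\Lambda$. Consider the probability measure on $\R^\Lambda$ with $\lambda^{\otimes\Lambda}$-density proportional to
\begin{equation}\label{marginals}
\exp\Big(-\sum_{\{u,v\}\subset\Lambda,\ u\sim v}K(x_u-x_v)+\sum_{uv\in\partial\Lambda}h_{uv}(x_v)\Big).
\end{equation}
Integrating out one leaf at a time shows that, for a boundary law, these measures are consistent. They define a tree-indexed Markov chain $\mu_h$, whose marginal at $v$ is the tilt $p_v\propto e^{g_v}\lambda$ and whose transition kernel from $v$ to $u$ is $P_{vu}$. A boundary law which does not depend on the edge is the same as a solution $F=-h$ of \eqref{fixedpoint}, and then $\mu_h$ is the associated SHM law.

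\subsection{Representation and comparison of pure states}

The following lemma is classical for discrete spins \cite[Chapter 12]{Geo}, apart from its last sentence.

\begin{lemma}\label{le:pure}
Let $\nu$ be a Gibbs measure. For $\nu$-a.e.\ $\bm x$, the pure state of $\nu$ at $\bm x$ is $\mu_{h(\bm x)}$ for a boundary law $h(\bm x)$. If $\nu$ is a limit of factors, then so is the random field $h$.
\end{lemma}

\begin{proof}
Let $h^{(0)}_{uv}(\bm x)=-K(\cdot-x_u)$, and obtain $h^{(k+1)}$ from $h^{(k)}$ by applying the right-hand side of \eqref{BP}. Each $h^{(k)}$ is a continuous equivariant function of $\bm x$. The conditional law of $\bm x_\Lambda$ given the coordinates at distance greater than $k$ from $\Lambda$ is \eqref{marginals} with $h^{(k)}$ in place of $h$. By backward martingale convergence, it converges weakly a.s.\ to the marginal of the pure state.

For $\Lambda=\{u,v\}$ an edge, this law is a continuous injective function of the pair
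\[
\big(g^{(k)}_u-h^{(k)}_{vu},\ g^{(k)}_v-h^{(k)}_{uv}\big)\in\GG^2 .
\]
Since $\GG$ is compact, the pair converges, and hence so does $h^{(k+1)}_{uv}$. The limit $h$ solves \eqref{BP}, and passing to the limit for general $\Lambda$ identifies the pure state as $\mu_h$. Finally, the class of limits of factors is closed under continuous equivariant maps and under convergence in law.
\end{proof}

Given two boundary laws $h$ and $h'$, we use primes for the objects attached to $h'$ and set
\begin{equation}\label{defD}
D_v=\|g'_v-g_v\|^2\le C,\qquad b(\Lambda)=\sum_{uv\in\partial\Lambda}(D_u+D_v).
\end{equation}

\begin{lemma}\label{le:compare}
We have $\|h'_{uv}-h_{uv}\|^2\le C(D_u+D_v)$. For each finite subtree $\Lambda$, the marginals on $\Lambda$ satisfy $H(\mu_{h'}|_\Lambda\,|\,\mu_h|_\Lambda)\le Cb(\Lambda)$.
\end{lemma}

\begin{proof}
Let $\delta=h'-h$. In \eqref{BP}, change $g_u$ and $h_{vu}$ one at a time. By \eqref{first},
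\[
\osc\delta_{uv}\le CD_u^{1/2}+\theta\osc\delta_{vu},
\]
and both oscillations are finite. Adding the same inequality for $vu$ proves the first claim. By \eqref{marginals}, the sum of the two relative entropies between the marginals equals $\sum_{uv\in\partial\Lambda}(p'_v-p_v)(\delta_{uv})$. Interpolating linearly from $g_v$ to $g_v'$ expresses each term as an average of covariances of $g'_v-g_v$ and $\delta_{uv}$ under tilts. So each term is at most $CD_v^{1/2}\|\delta_{uv}\|\le C(D_u+D_v)$.
\end{proof}

\subsection{The susceptibility}

For any $h\in\MM^{\vec E}$ and $\xi\in\HH^{\vec E}$, define the linearization of \eqref{BP} by
\[
(T_h\xi)_{uv}=\xi_{uv}-P_{vu}\sum_{w\sim u,\ w\ne v}\xi_{wu}.
\]
We write $\|\xi\|_2^2=\sum_e\|\xi_e\|^2$. By \eqref{Pbound}, $\|T_h\xi\|_2\le C\|\xi\|_2$. The next lemma gives the reverse bound. Its algebra is of Ihara--Bass type; compare \cite{WF}.

\begin{lemma}\label{le:coercive}
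If $h$ is a boundary law with $\chi(\mu_h)<\infty$, then $\|\xi\|_2\le C(1+\chi(\mu_h))\|T_h\xi\|_2$ for every finitely supported $\xi$.
\end{lemma}

\begin{proof}
Define $(J\xi)_{uv}=P_{vu}\xi_{vu}$. This operator acts separately on each pair of opposite edges. By \eqref{Pbound}, $J^k$ has norm at most $C\theta^k$. Hence $I+J$ has an inverse of norm at most $C$, which preserves finite support. Put
\[
r=T_h\xi,\qquad\alpha=(I+J)^{-1}r,\qquad\varphi_v=\sum_{u\sim v}\alpha_{uv},\qquad\psi_v=\sum_{u\sim v}\xi_{uv}.
\]
Since $r_{uv}-\alpha_{uv}=P_{vu}\alpha_{vu}$, the field $\tilde\xi=\xi-\alpha$ satisfies
\[
\tilde\xi_{uv}=P_{vu}\Big(\varphi_u+\sum_{w\sim u,\ w\ne v}\tilde\xi_{wu}\Big).
\]
All these fields are finitely supported. Iterating and using the Markov property, we find that, modulo constants, $\tilde\xi_{uv}(x_v)$ is the conditional expectation given $x_v$ of the sum of $\varphi_w(x_w)$ over the vertices $w$ closer to $u$ than to $v$. Consequently, again modulo constants,
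\[
\psi_v(x_v)=\varphi_v(x_v)+\sum_{u\sim v}\tilde\xi_{uv}(x_v)=\E_{\mu_h}\Big[\sum_w\varphi_w(x_w)\,\Big|\,x_v\Big].
\]
By Cauchy--Schwarz and the definition of $\chi$,
\begin{align*}
\sum_v\Var_{p_v}(\psi_v)&=\Cov_{\mu_h}\Big(\sum_w\varphi_w(x_w),\sum_v\psi_v(x_v)\Big)\\
&\le\chi(\mu_h)\Big(\sum_v\Var_{p_v}(\varphi_v)\Big)^{1/2}\Big(\sum_v\Var_{p_v}(\psi_v)\Big)^{1/2}.
\end{align*}
So $\sum_v\Var_{p_v}(\psi_v)\le C\chi(\mu_h)^2\|r\|_2^2$. Finally, $((I+J)\xi)_{uv}=r_{uv}+P_{vu}\psi_u$, and \eqref{Pbound} with $p=p_u$ completes the proof.
\end{proof}

\begin{lemma}\label{le:chi}
Let $h$ be a boundary law. Then $\chi(\mu_h)<\infty$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\mu_h$ has a spectral gap;
\item $(m-1)\vartheta^2<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The tree is bipartite, so it suffices to treat sums $\sum_v\varphi_v(x_v)$ over one class of vertices. Given the other class, the terms are independent, and the expected conditional variance is at most $\sum_v\Var_{p_v}(\varphi_v)$. The conditional mean of $\varphi_v(x_v)$ depends only on the neighbors of $v$. Its derivative in $x_u$ is the covariance of $\varphi_v$ and $K'(\cdot-x_u)$ under a tilt, which is at most $C\Var_{p_v}(\varphi_v)^{1/2}$ in absolute value by \eqref{tilts}. Apply the spectral gap inequality to the sum of the conditional means.

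(ii) Each edge marginal of $\mu_h$ has the form \eqref{tiltededge}. So $P_{vu}$ contracts standard deviations by the factor $\vartheta$, and the correlation of $\varphi_u(x_u)$ and $\varphi_v(x_v)$ is at most $\vartheta^{d(u,v)}$, where $d$ is the graph distance. It remains to see that this kernel is bounded on $\ell^2(\T_m)$, as in \cite[Lemma 5.3]{LZ}. Let $w(v)=(m-1)^{-d(o,v)/2}$. A path from $u$ makes $i$ steps toward $o$ and then $j$ steps away from it, so
\[
\sum_v\vartheta^{d(u,v)}w(v)\le 2w(u)\sum_{i,j\ge0}\big(\vartheta\sqrt{m-1}\big)^{i+j}.
\]
The series converges, and the Schur test applies.
\end{proof}

\section{Rigidity of limits of factors}\label{se:rigidity}

This section proves Theorem \ref{th:rigidity}. We first quote two results on factors of i.i.d. Both pass to limits of factors by continuity, and we state them in that form.

\begin{theorem}[\cite{BSV}]
If $(Y_v)_{v\in\T_m}$ is a bounded real-valued limit of factors and $d(u,v)=k$, then
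\begin{equation}\label{BSV}
|\Cov(Y_u,Y_v)|\le\Big(k+1-\frac{2k}m\Big)(m-1)^{-k/2}\Var(Y_o).
\end{equation}
\end{theorem}

\begin{theorem}[\cite{Bow,BS}]\label{th:entropy}
If $(Y_v)_{v\in\T_m}$ is a limit of factors with values in a finite set and $u\sim v$, then the Shannon entropies satisfy $\frac m2\Ent(Y_u,Y_v)\ge(m-1)\Ent(Y_v)$.
\end{theorem}

We need one known consequence of each. First, every limit of factors is ergodic. Indeed, approximate the indicator of an invariant event in $L^2$ by a bounded continuous function of a ball around $o$, and average over the automorphisms of that ball. The translates $Y_v$ of this function form a limit of factors, and all of them approximate the same indicator. By \eqref{BSV}, the indicator has variance zero.

Second, sparse limits of factors span few edges; see also \cite{CHV}. Let the indicator of $S\subset\T_m$ be a limit of factors, with $p=\PP(v\in S)\in(0,1/2]$ and $q=\PP(u,v\in S)$ for $u\sim v$. The vertex entropy is at least $p\log(1/p)$, and the edge entropy is at most $(2p-q)\log(1/p)+Cp$. Theorem \ref{th:entropy} then bounds the expected number of edges of $S$ per vertex of $\T_m$:
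\begin{equation}\label{sparse}
\frac m2q\le(1+\kappa(p))p,\qquad\kappa(p):=\frac{C}{\log(1/p)}.
\end{equation}

We also use the mass transport principle: $\sum_vf(o,v)=\sum_vf(v,o)$ if $f\ge0$ is invariant under the diagonal action of the automorphisms. For a homogeneous random family of disjoint finite sets, its \emph{density} is $\E[1/|\Lambda(o)|]$, where $\Lambda(o)$ is the set containing $o$ and the integrand is zero if there is none. Below, $e$ denotes an arbitrary fixed directed edge.

\subsection{Nearby pure states solve the linearized equation}

\begin{proposition}\label{pr:upper}
For each $\chi_0<\infty$ there is a function $\omega$, with $\omega(\varepsilon)\to0$ as $\varepsilon\to0$, with the following property. Let $(h,h')$ be a pair of random boundary laws which is jointly a limit of factors, with $\chi(\mu_h)\le\chi_0$ a.s. If $\varepsilon^2=\E\|h'_e-h_e\|^2$, then
\[
\E\|(T_h(h'-h))_e\|^2\le\omega(\varepsilon)\,\varepsilon^2 .
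\]
\end{proposition}

\begin{proof}
Use the notation \eqref{defD}. By \eqref{second}, \eqref{BP} and Lemma \ref{le:compare}, the left-hand side is at most $C\,\E D_o^2$. Also $\E D_o\le C\varepsilon^2$ and $\E D_o^2\le\eta\,\E D_o+C\,\PP(D_o>\eta)$. It therefore suffices to show, for each fixed $\eta>0$, that
\begin{equation}\label{goal}
\PP(D_o>\eta)=o(\varepsilon^2)\quad\text{as }\varepsilon\to0,
\end{equation}
uniformly over such pairs. Choose $\eta'\in(\eta/2,\eta)$ which is not an atom of the law of $D_o$, and call $v$ \emph{large} if $D_v>\eta'$. The set of large vertices is a limit of factors. Below, $c_\eta$ and $C_\eta$ may also depend on $\eta$ and $\chi_0$.

\medskip\noindent\textbf{Step 1: Subtrees containing large vertices.}
The map sending $g\in\GG$ to the tilt proportional to $e^g\lambda$ is continuous and injective, and $\GG$ is compact. So for each large $v$ there is a Borel set $A_v$ with $p'_v(A_v)-p_v(A_v)\ge2c_\eta$. Let $\Lambda$ be a finite subtree containing $n\ge1$ large vertices, and let $Y$ be the average of $1_{A_v}(x_v)-p_v(A_v)$ over them. Since $Y\le1$ and $\mu_{h'}(Y)\ge2c_\eta$, we have $\mu_{h'}(Y\ge c_\eta)\ge c_\eta$. Chebyshev's inequality gives $\mu_h(Y\ge c_\eta)\le\chi_0/(nc_\eta^2)$. By Lemma \ref{le:compare}, Pinsker's inequality and the data processing inequality,
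\[
Cb(\Lambda)\ge H(\mu_{h'}|_\Lambda\,|\,\mu_h|_\Lambda)\ge\max\Big\{c_\eta^2,\ c_\eta\log\frac{nc_\eta^2}{\chi_0}-\log2\Big\}.
\]
Let $C_0$ be a deterministic upper bound for $D_u+D_v$. After decreasing $c_\eta$, we can choose an integer $N$, depending only on $\eta,\chi_0,m,U,K$, such that
\begin{equation}\label{blower}
b(\Lambda)\ge c_\eta\ \text{ if }n\ge1,\qquad b(\Lambda)\ge2C_0+1\ \text{ if }n\ge N.
\end{equation}

\medskip\noindent\textbf{Step 2: Thickening.}
Fix an integer $M\ge1$, and let $d_v$ be the distance from $v$ to the set of large vertices. There is $j\in\{1,\dots,M\}$ with
\begin{equation}\label{layer}
\E\big[D_o1_{\{d_o\in\{j,j+1\}\}}\big]\le2\,\E D_o/M\le C\varepsilon^2/M.
\end{equation}
Let $S=\{v:d_v\le j\}$. By Markov's inequality, $\PP(o\in S)\le\bar p:=C_\eta m^{M+1}\varepsilon^2$. We may assume that $0<\bar p\le1/2$.

Every component of $S$ contains a large vertex. Call a component \emph{heavy} if it contains at least $N$ large vertices, and \emph{light} otherwise. Light components are finite. A path in $S$ of length $(2j+1)N$ passes within distance $j$ of at least $N$ distinct large vertices, all in the same component. So, with $\ell=(2j+1)(N+1)$, the component of $v\in S$ is heavy if and only if it has at least $N$ large vertices within distance $\ell$ of $v$. The union $S^*$ of the heavy components is thus a finite-range function of the set of large vertices. In particular, it is a limit of factors.

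\medskip\noindent\textbf{Step 3: Cutting the heavy components.}
We construct a homogeneous random partition of $S^*$ into finite subtrees, called \emph{pieces}, each having between $N$ and $mN$ large vertices.

Using additional i.i.d.\ labels, greedily select in each heavy component a maximal set of centers at mutual distances greater than $2\ell$. Assign each vertex to the nearest center in its component, breaking ties by the labels of the centers. The cells are finite subtrees. Each contains all vertices of its component within distance $\ell$ of its center, hence at least $N$ large vertices.

Now split cells along randomly chosen edges for as long as this can be done with at least $N$ large vertices on both sides. In a resulting piece, every edge has a side with fewer than $N$ large vertices. Orient the edge away from such a side. At a sink of this orientation, all branches have fewer than $N$ large vertices. So the piece has at most $m(N-1)+1\le mN$ of them.

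\medskip\noindent\textbf{Step 4: Counting.}
Let $\pi$ be the density of pieces, $\pi_0$ the density of light components, and $p=\PP(o\in S^*)\le\bar p$. Each piece is a tree, so by mass transport the expected number of edges inside pieces, per vertex, is $p-\pi$. By \eqref{sparse}, the expected number per vertex of edges joining two different pieces is then at most $\pi+\kappa(\bar p)\bar p$.

Sum \eqref{blower} over pieces and light components, again by mass transport. An edge joining two pieces contributes at most $2C_0$ in total. Every other boundary edge joins a vertex with $d_v=j$ to one with $d_v=j+1$, and these are controlled by \eqref{layer}. Therefore
\[
(2C_0+1)\pi+c_\eta\pi_0\le2C_0\big(\pi+\kappa(\bar p)\bar p\big)+C\varepsilon^2/M .
\]
Each large vertex lies in a piece or in a light component. It follows that
\[
\PP(D_o>\eta)\le mN(\pi+\pi_0)\le C_\eta\big(\kappa(\bar p)\,m^{M+1}+1/M\big)\varepsilon^2 .
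\]
For fixed $M$, we have $\kappa(\bar p)\to0$ as $\varepsilon\to0$. Since $C_\eta$ does not depend on $M$, letting $M\to\infty$ proves \eqref{goal}.
\end{proof}

\subsection{Conditionally centered fields}

Lemma \ref{le:coercive} does not extend to all homogeneous random fields $\xi$, because $\T_m$ is nonamenable. It does extend to limits of conditionally centered factors. This is a conditional form of the fact that the automorphism group acts on centered functions of i.i.d.\ labels as in a regular representation; see \cite{LN,BSV}.

\begin{proposition}\label{pr:lower}
For each $\chi_0<\infty$ there is $c_0>0$ with the following property. Let $\zeta$ and $\zeta'$ be independent i.i.d.\ fields. Let $h^n\in\MM^{\vec E}$ be factors of $\zeta$, and let $\delta^n\in(2\MM)^{\vec E}$ be factors of $(\zeta,\zeta')$ with $\E[\delta^n_e\,|\,\zeta]=0$. Suppose $(h^n,\delta^n)\to(h,\delta)$ in law, where $h$ is a.s.\ a boundary law with $\chi(\mu_h)\le\chi_0$. Then
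\[
\E\|(T_h\delta)_e\|^2\ge c_0\,\E\|\delta_e\|^2 .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{le:coercive}, choose $c_0$ such that a.s.\ $\|T_h\xi\|_2^2\ge2c_0\|\xi\|_2^2$ for all finitely supported $\xi$. We first transfer this bound to $T:=T_{h^n}$.

Fix an integer $R\ge2$. Call $v$ \emph{good} if $\|T\xi\|_2^2\ge c_0\|\xi\|_2^2$ for all $\xi$ supported on edges whose heads are within distance $2R$ of $v$. The best constant in this inequality is a continuous function of $h^n$. Hence $\PP(o\text{ is good})\to1$ as $n\to\infty$.

For $j\in\{0,\dots,R-1\}$, cut all edges joining distances $i$ and $i+1$ from $o$, for $i\equiv j\pmod R$. This divides $\T_m$ into blocks of diameter at most $2R$. Given $\xi$ with $\|\xi\|_2<\infty$, let $\xi^\Lambda$ be its restriction to the edges with head in the block $\Lambda$. The operator $T^*T$ is bounded, and it couples two edges only if their heads are equal or adjacent. So
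\[
\|T\xi\|_2^2\ge\sum_\Lambda\|T\xi^\Lambda\|_2^2-C\sum_{uv\,:\,v\text{ is on a cut edge}}\|\xi_{uv}\|^2 .
\]
If $\Lambda$ contains a good vertex, its term is at least $c_0\|\xi^\Lambda\|_2^2$. Each vertex is on a cut edge for at most two values of $j$. Averaging over $j$ gives
\begin{equation}\label{localized}
\|T\xi\|_2^2\ge\sum_{f\in\vec E}w_f\|\xi_f\|^2,\qquad w_{uv}:=c_01_{\{v\text{ is good}\}}-C/R .
\end{equation}

Next, condition on $\zeta$ and take the Hoeffding decomposition $\delta^n_f=\sum_A\delta^A_f$ with respect to the independent labels $\zeta'$. Here $A$ ranges over finite sets of vertices. The term $\delta^A_f$ depends only on $(\zeta,\zeta'_A)$, and it has mean zero in each label $\zeta'_v$ with $v\in A$. The centering assumption says that the term $A=\emptyset$ vanishes. For $A\neq\emptyset$, set
\[
q(f,A)=\E\big[\|(T\delta^A)_f\|^2-w_f\|\delta^A_f\|^2\big].
\]
This function is invariant under the diagonal action of the automorphisms. Since $T$ and $w$ are $\zeta$-measurable, conditional orthogonality gives $\sum_A|q(f,A)|<\infty$ and
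\[
\sum_Aq(f,A)=\E\big[\|(T\delta^n)_f\|^2-w_f\|\delta^n_f\|^2\big].
\]
Send mass $q(f,A)/|A|$ from the head of $f$ to each vertex of $A$. Mass transport, applied to the positive and negative parts, yields
\[
\sum_{u\sim o}\sum_Aq(uo,A)=\sum_{A\ni o}\frac1{|A|}\sum_{f\in\vec E}q(f,A).
\]
The same identity with $\E\|\delta^A_f\|^2$ in place of $q(f,A)$ shows that $\E\|\delta^A\|_2^2<\infty$. So \eqref{localized} applies to $\delta^A$, and the right-hand side is nonnegative. We conclude that
\[
\E\|(T_{h^n}\delta^n)_e\|^2\ge(c_0-C/R)\,\E\|\delta^n_e\|^2-Cc_0\,\PP(o\text{ is not good}).
\]
The two expectations are of bounded continuous functions of $(h^n,\delta^n)$. Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{th:rigidity}}

Let $h$ be the random boundary law of Lemma \ref{le:pure}. It is a limit of factors, hence ergodic, and $\chi(\mu_h)$ is an invariant measurable function of it. Since $\nu$ is not marginal, $\chi(\mu_h)$ is a.s.\ equal to a finite constant $\chi_0$.

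\medskip\noindent\textbf{Extremality.}
Suppose that $\sigma^2:=\E\|h_e-\E h_e\|^2>0$, and fix $\varepsilon\in(0,\sigma)$. Choose equivariant maps $f_n$ into $\MM^{\vec E}$ such that $f_n(Z^0)\to h$ in law, where $Z^0$ is an i.i.d.\ field of uniform labels on $[0,1]$. Let $Z',Z'',\tau$ be three further independent copies of $Z^0$. For $s\in[0,1]$, define
\[
(Z^1_v,Z^2_v)=\begin{cases}(Z'_v,Z''_v)&\text{if }\tau_v\le s,\\(Z^0_v,Z^0_v)&\text{otherwise},\end{cases}\qquad h^{n,i}=f_n(Z^i),\quad i=0,1,2 .
\]
The triple $(h^{n,0},h^{n,1},h^{n,2})$ is exchangeable. The quantity $\E\|h^{n,1}_e-h^{n,2}_e\|^2$ is continuous in $s$, as one sees by approximating $f_n$ in $L^2$ by functions of finitely many labels. It vanishes at $s=0$, and its value at $s=1$ tends to $2\sigma^2$. So for large $n$ we can choose $s=s_n$ for which it equals $\varepsilon^2$.

By compactness, the triples converge in law along a subsequence to some $(h^0,h^1,h^2)$. This triple is a limit of factors, each $h^i$ has the law of $h$, and $\E\|h^i_e-h^j_e\|^2=\varepsilon^2$ for $i\ne j$. Proposition \ref{pr:lower} applies with $\zeta=(Z^0,\tau)$, $\zeta'=(Z',Z'')$, $h^n=h^{n,0}$ and $\delta^n=h^{n,1}-h^{n,2}$. Indeed, exchanging $Z'$ and $Z''$ changes the sign of $\delta^n$. Combining it with Proposition \ref{pr:upper}, we obtain
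\[
c_0\varepsilon^2\le\E\|(T_{h^0}(h^1-h^2))_e\|^2\le2\sum_{i=1}^2\E\|(T_{h^0}(h^i-h^0))_e\|^2\le4\omega(\varepsilon)\varepsilon^2 .
\]
This is false for small $\varepsilon$. Therefore $h_e$ is deterministic, and by homogeneity it does not depend on $e$. Almost every pure state of $\nu$ is then the same SHM law, which must be $\nu$ itself. So $\nu$ is extremal.

\medskip\noindent\textbf{Isolation.}
We now have $\nu=\mu_h$ with $h$ constant. Let $p$ be its one-site marginal and $P$ its transition kernel, and assume that $\nu$ is nondegenerate. If $\xi=(m-1)P\xi$ in $\HH$, then $\xi$ is bounded by \eqref{Pbound}. Since $m\ge3$, adding a suitable constant turns a nonzero such $\xi$ into an eigenfunction of $P$ with eigenvalue $1/(m-1)$. Thus $I-(m-1)P$ is injective on $\HH$. As $P$ is compact, it has a bounded inverse.

Let $\nu_k\to\nu$ be Gibbs measures which are limits of factors. Let $h^k$ be their random boundary laws, with root marginals $p^k_o$, and let $\varepsilon_k^2=\E\|h^k_e-h_e\|^2$. We claim that $\varepsilon_k\to0$.

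For $\varphi\in C_b(\R)$, let $\varphi_R(\bm x)$ be the conditional expectation of $\varphi(x_o)$ given the coordinates outside the ball of radius $R$. This is a bounded continuous function, and it is the same for all Gibbs measures. By Jensen's inequality,
\[
\limsup_{k\to\infty}\E|p^k_o(\varphi)-p(\varphi)|^2\le\lim_{k\to\infty}\int|\varphi_R-p(\varphi)|^2\,\d\nu_k=\int|\varphi_R-p(\varphi)|^2\,\d\nu .
\]
The right-hand side tends to zero as $R\to\infty$, because $\nu$ is extremal. So $p^k_o\to p$ weakly in probability. Compactness of $\GG$ gives $g^k_o\to g_o$ in probability, and Lemma \ref{le:compare} proves the claim.

Write $h^k-h=\bar\delta+\delta$, where $\bar\delta=\E h^k_e-h_e$ is constant and $\delta$ is centered. The field $\delta$ is a limit of centered factors, so Proposition \ref{pr:lower} applies to it with $h^n=h$ and trivial $\zeta$. Since $T_h$ is deterministic,
\[
\omega(\varepsilon_k)\varepsilon_k^2\ge\E\|(T_h(h^k-h))_e\|^2=\|(I-(m-1)P)\bar\delta\|^2+\E\|(T_h\delta)_e\|^2\ge c'\varepsilon_k^2,
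\]
where $c'>0$ does not depend on $k$, and the first inequality is Proposition \ref{pr:upper}. Hence $\varepsilon_k=0$, and so $\nu_k=\nu$, for all large $k$. \hfill\qedsymbol

\section{Long-time behavior}\label{se:longtime}

\subsection{Proof of Theorem \ref{th:main}}
The first assertion is part of Proposition \ref{pr:gibbs}, and (i) follows from that proposition and Theorem \ref{th:rigidity}. Suppose $U$ is regular and some $\nu\in\Omega$ is not marginal. By Theorem \ref{th:rigidity}, $\nu$ is an extremal SHM law and an isolated point of $\Omega$. Since $\Omega$ is connected, $\Omega=\{\nu\}$. The laws of $\bm X_t$ are tight, so they converge to $\nu$. \hfill\qedsymbol

\subsection{Proof of Theorem \ref{th:KS}}
If $(m-1)\vartheta^2<1$, then no Gibbs measure is marginal, by Lemmas \ref{le:pure} and \ref{le:chi}(ii). The conclusions then follow from Theorem \ref{th:main}.

It remains to show that $\vartheta\le\vartheta_0:=\tanh(\frac12\osc K)$. If two probability measures have a likelihood ratio with values in $[a_1,a_2]$, their total variation distance is at most
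\[
\frac{(1-a_1)(a_2-1)}{a_2-a_1}\le\tanh\Big(\frac14\log\frac{a_2}{a_1}\Big).
\]
Under \eqref{tiltededge}, the conditional laws of $Y$ given two values of $X$ have a log-likelihood ratio of oscillation at most $2\osc K$. So they are within $\vartheta_0$ in total variation, and the same holds with $X$ and $Y$ exchanged. The operator $\varphi\mapsto\E[\E[\varphi(X)\,|\,Y]\,|\,X=\cdot\,]$ therefore contracts oscillations by the factor $\vartheta_0^2$. It is compact and self-adjoint on centered square-integrable functions, and its top eigenvalue is the squared maximal correlation. If that eigenvalue is nonzero, its eigenfunction is bounded by \eqref{Pbound}. Hence the eigenvalue is at most $\vartheta_0^2$. \hfill\qedsymbol

\subsection{Proof of Proposition \ref{pr:generic}}
Let $\mathcal X=C^2_b(\R)$, and keep $\lambda$ and $\Phi$ as defined from $U$. Put $k(x,y)=e^{-K(x-y)-\Phi(0)(x)}$. By the assumptions on $K$, we have $k(x,y)\ge ce^{-L|y|}$, and $y\mapsto k(\cdot,y)$ is a continuous map into $\mathcal X$ with norm at most $Ce^{L|y|}$. For $\gamma\in\mathcal X$, let $\pi_\gamma$ be the probability measure proportional to $e^{(m-1)\Phi(0)+\gamma}\lambda$, and define
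\[
\Psi(\gamma)=\log\int k(\cdot,y)\,\pi_\gamma(\d y),\qquad\Theta(\gamma)=(m-1)\Psi(\gamma)-\gamma .
\]
The operator $f\mapsto\int k(\cdot,y)f(y)\,\pi_0(\d y)$ on $\mathcal X$ is a norm limit of finite-rank operators. Hence $\Psi:\mathcal X\to\mathcal X$ is $C^1$, has compact derivative, and maps bounded sets to precompact sets.

The solutions of \eqref{fixedpoint} for $U+V$ are, up to constants, the functions $F=-\Phi(0)-\Psi(\gamma)$ with $\Theta(\gamma)=V$. Any solution $F$ is $L$-Lipschitz, and then $\pi_\gamma\propto e^{-(m-1)F-V}\lambda$. So the bounds on $k$ control $\|\Psi(\gamma)\|_{\mathcal X}$ in terms of $\|V\|_\infty$. It follows that $\Theta$ is a proper $C^1$ Fredholm map of index zero.

The regular values of $\Theta$ form an open set by properness. They are dense by the Sard--Smale theorem \cite{Sma}. To meet its separability hypothesis near a given $V$, apply it in the closed span of $V$ and $\Psi(\mathcal X)$. This separable subspace contains the preimages of all of its points, as well as the kernels of all derivatives of $\Theta$.

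Finally, let $P$ be the transition kernel of the SHM law corresponding to $\gamma$. Then $D\Psi(\gamma)\xi=P\xi-\pi_\gamma(\xi)$. If $(m-1)P\xi=\xi$ for some bounded $\xi\ne0$, then $\xi$ is nonconstant and belongs to $\mathcal X$. In that case $\xi-(m-1)\pi_\gamma(\xi)$ is a nonzero element of the kernel of $D\Theta(\gamma)$. Thus $U+V$ is regular whenever $V$ is a regular value of $\Theta$. \hfill\qedsymbol

\section{A system with no Markov limit}\label{se:example}

In this section we prove Theorem \ref{th:sharp}. Let $s\to0$ along a sequence, and let $F_s$ be any solutions of \eqref{fixedpoint} for \eqref{example}, normalized by $F_s(0)=0$. They are $\beta$-Lipschitz, so along a subsequence they converge locally uniformly to some $F$. The measures $\lambda$ converge to $\frac12(\delta_0+\delta_\pi)$, with uniformly bounded exponential moments. Passing to the limit in \eqref{fixedpoint}, we find that $z=F(\pi)/2$ satisfies
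\[
e^{2z}=\frac{\cosh((m-1)z-\beta)}{\cosh((m-1)z+\beta)}.
\]
The left-hand side is increasing in $z$ and the right-hand side is decreasing, so $z=0$. By \eqref{edge}, the law of $(\cos X,\cos Y)$ under $\rho_{F_s}$ then converges to the law on $\{-1,1\}^2$ with weights proportional to $e^{-\beta\sigma\sigma'}$. This law has unit variances and correlation $-\tanh\beta$.

Fix $r$ with $(m-1)^{-1/2}<r<\tanh\beta$. We have shown that, for all small $s$, every solution $F$ satisfies
\begin{equation}\label{negcorr}
\Var_{\rho_F}(\cos X)\ge\tfrac12,\qquad\Cov_{\rho_F}(\cos X,\cos Y)\le-r\Var_{\rho_F}(\cos X).
\end{equation}
The transition operator of an SHM law is self-adjoint. By the spectral theorem and Jensen's inequality, \eqref{negcorr} gives
\[
\Cov(\cos x_u,\cos x_v)\ge\tfrac12r^{2k}\qquad\text{whenever }d(u,v)=2k .
\]
The same bound holds for a mixture of SHM laws, since mixing adds the variance of the common mean. For large $k$ it contradicts \eqref{BSV}. So no such mixture is a limit of factors, and by Proposition \ref{pr:gibbs} none belongs to $\Omega$. By Theorem \ref{th:main}(i), every element of $\Omega$ is marginal.

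If $\tanh\beta>2\sqrt{m-1}/m$, choose also $r>2\sqrt{m-1}/m$. For $u\sim v$, the case $k=1$ of \eqref{BSV} gives
\[
\Cov(\cos X^u_t,\cos X^v_t)\ge-\frac{2\sqrt{m-1}}m\Var(\cos X^v_t),\qquad t\ge0 .
\]
This inequality passes to every limit point of the law of $(X^u_t,X^v_t)$. By \eqref{negcorr}, it fails for every stationary symmetric law of the local equation. \hfill\qedsymbol

\end{document}
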